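\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\DAGR}{\textsc{DAG Realization}}
\newcommand{\TDM}{\textsc{3-Dimensional Matching}}
\newcommand{\DS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\opp}{\le_{\mathrm{opp}}}
\newcommand{\w}{\omega}

\title{\textbf{A Single-Exponential Algorithm and a Lower Bound for Realizing Degree Sequences with Directed Acyclic Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\DAGR{} asks whether $n$ given pairs of integers are the indegrees and outdegrees of a directed acyclic graph. Hartung and Nichterlein proved that this problem is NP-complete and fixed-parameter tractable with respect to the maximum degree~$\Delta$. The known running times are at least doubly exponential in~$\Delta$. We solve the problem in $2^{O(\Delta^2)}+O(n)$ time. Our algorithm also runs in $2^{O(\Delta\log(2+n/\Delta))}+O(n)$ time, and hence in $2^{O(n)}$ time. Moreover, we show that the Exponential Time Hypothesis excludes the running times $2^{o(n)}$ and $2^{o(\Delta)}n^{O(1)}$.
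\end{abstract}

\section{Introduction}

We study the following problem of Berger and M\"uller-Hannemann~\cite{BM11}.

\begin{center}
\begin{minipage}{0.92\textwidth}
\DAGR\\
\textbf{Input:} A \emph{degree sequence}, that is, a multiset $\DS$ of $n$ pairs $\binom{a}{b}\in\N^2$.\\
\textbf{Question:} Is $\DS$ the multiset of pairs $\binom{\text{indegree}}{\text{outdegree}}$ of the vertices of some simple directed acyclic graph (dag)?
\end{minipage}
\end{center}
Let $\Delta$ be the largest number in~$\DS$. Hartung and Nichterlein~\cite{HN11} showed that \DAGR{} is NP-complete and solvable in $\Delta^{\Delta^{\Delta^{O(\Delta)}}}\cdot n$ time. The best bound we know of is the doubly exponential $\Delta^{\Delta^{O(\Delta)}}\cdot n$, which we recall from their journal version~\cite{HN15}. They asked whether single-exponential time is possible and whether there is a polynomial kernel.

Our main result (Theorem~\ref{thm:main}) is an algorithm with running time
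\[
2^{O(\Delta\cdot\min\{\Delta,\ \log(2+n/\Delta)\})}+O(n).
\]
Thus the exponent is at most quadratic in~$\Delta$, and the dependence on~$\Delta$ is additive. As a consequence, every instance can be compressed to $O(\Delta^4)$ bits in polynomial time. We complement the algorithm with a reduction of linear size (Theorem~\ref{thm:lower}). Under the Exponential Time Hypothesis (ETH), it shows that the exponent of our algorithm is optimal up to a constant factor as a function of~$n$. It is optimal up to a factor $O(\log\Delta)$ as a function of~$\Delta$ whenever $n$ is polynomial in~$\Delta$.

\paragraph{Related Work.}
Berger and M\"uller-Hannemann~\cite{BM11,BM12} gave a greedy test for a prescribed topological ordering and introduced the opposed order. From Hartung and Nichterlein~\cite{HN11} we take potentials, the distinction between high and low potentials, the shape of high potential orderings, and the idea of forcing a complete dag by counting arcs. We reprove the facts that we need from these papers.

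Potentials can be viewed as the states of a finite automaton, and then the task is to find an accepted word with prescribed letter counts. To~\cite{To10} describes the possible letter counts of an automaton with $N$ states and $k$ letters in $2^{O(k^2\log(kN))}$ time. In our setting this would give the exponent~$O(\Delta^5)$. We use his decomposition of a run into a short path and cycles, a variant of a pigeonhole argument of Eisenbrand and Shmonin~\cite{ES06}, and the halving idea of Jansen and Rohwedder~\cite{JR19} for integer programs. The main new ingredient is Proposition~\ref{prop:antichain}. It implies that in the difficult case at most $\Delta+1$ of the $\Theta(\Delta^2)$ possible pairs take part in frequently repeated cycles.

\section{Preliminaries}

Let $\N=\{0,1,\ldots\}$. Logarithms are binary, and running times refer to a word RAM. The ETH states that, for some $\varepsilon>0$, \textsc{3-SAT} with $\nu$ variables cannot be solved in $O(2^{\varepsilon\nu})$ time~\cite{IPZ01}.

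A \emph{type} is a pair $\binom ab$ with $0\le a,b\le\Delta$; we call $a$ its indegree and $b$ its outdegree. It is \emph{good} if $a\le b$ and \emph{bad} otherwise. The \emph{opposed order} is defined by
\[
\binom ab\opp\binom{a'}{b'}\iff a\le a'\text{ and }b\ge b'.
\]
A \emph{word} $\phi$ is a finite sequence of types. We write $|\phi|$ for its length, $\phi[i,j]$ for the subword from position $i$ to position~$j$, and $\phi^m$ for $m$ consecutive copies of~$\phi$. The \emph{value} $\w(\phi)$ is the sum of the outdegrees minus the sum of the indegrees. An \emph{ordering} of $\DS$ is a word that lists the elements of~$\DS$.

\begin{definition}
Consider simple directed graphs on the positions of a word $\phi$ in which all arcs point forward. We call $\phi$
\begin{itemize}
\item \emph{realizing} if some such graph has exactly the prescribed degrees,
\item a \emph{head} if some such graph has exactly the prescribed indegrees and at most the prescribed outdegrees, and
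\item a \emph{tail} if some such graph has exactly the prescribed outdegrees and at most the prescribed indegrees.
\end{itemize}
\end{definition}

Thus $\DS$ is a yes-instance if and only if it has a realizing ordering. Prefixes of heads are heads, and suffixes of tails are tails. A head has nonnegative value, and it is realizing if and only if its value is zero. The \emph{mirror image} $\phi^*$ is obtained by reversing $\phi$ and exchanging the two entries of every type. Mirroring exchanges heads and tails, negates values, and reverses the opposed order.

Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:alg}, which is independent of it, presents the algorithm.

\section{A Lower Bound}\label{sec:lower}

We reduce from the following problem.

\begin{center}
\begin{minipage}{0.92\textwidth}
\TDM\\
\textbf{Input:} Disjoint sets $U_1,U_2,U_3$ and triples $T_1,\ldots,T_m\in U_1\times U_2\times U_3$ such that every element occurs in some triple.\\
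\textbf{Question:} Is there a \emph{perfect matching}, that is, a set of triples in which every element occurs exactly once?
\end{minipage}
\end{center}
Unless the ETH fails, this problem cannot be solved in $2^{o(m)}$ time~\cite{JLL16}.

\paragraph{Construction.}
The degree sequence consists of sources, sinks, and $M:=6m$ \emph{items}. The items will be forced to form a complete dag. In it, they appear in consecutive pairs, and the order within each pair encodes one bit. The sources ensure that the three bits of a triple agree. The sinks ensure that every element is covered once.

Identify the elements with distinct numbers from $\{1,\ldots,3m\}$, and let $n_u$ be the number of triples containing~$u$. For $1\le i\le m$ and $c\in\{1,2,3\}$, the \emph{switch} $g=(i,c)$ consists of two items $g^0,g^1$. If $u$ is the element of $T_i$ in~$U_c$, then we say that $g$ belongs to $T_i$ and to~$u$, and we set
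\begin{align*}
\lambda(g^0)&=3i+c-1, & \lambda(g^1)&=3i+(c\bmod 3),\\
\rho(g^0)&=3u+c-1, & \rho(g^1)&=3u+(c\bmod 3).
\end{align*}
The difference $\rho-\lambda=3(u-i)$ is the same for both items. Enumerate the switches as $g_1,\ldots,g_{3m}$ so that this difference does not increase. An item $v$ of $g_j$ gets the degrees
\[
\binom{a_v}{b_v}:=\binom{2\lambda(v)+2j-2}{2\rho(v)+M-2j+1}.
\]
Hence $b_v-a_v$ is constant on each switch and strictly decreasing in~$j$.

Next we define two multisets $X$ and $Y$ of $M$ positive integers each.
\begin{itemize}
\item For $1\le i\le m$ and $h\in\{0,1,2\}$, the multiset $X$ contains $2(3i+h)$ and $2(3i+h)-1$ once each.
\item For $u\in U_c$, let $s=3u+c-1$ and $t=3u+(c\bmod 3)$. The multiset $Y$ contains $2s$ and $2t+1$ once each, and $2s+1$ and $2t$ exactly $n_u-1$ times each.
\end{itemize}
Let $X_k$ and $Y_k$ be the numbers of members of $X$ and $Y$ that are at least~$k$. The sequence $\DS$ consists of the items, a $k$-th \emph{source} $\binom{0}{X_k}$ for each $1\le k\le\max X$, and a $k$-th \emph{sink} $\binom{Y_k}{0}$ for each $1\le k\le\max Y$. Both $n$ and $\Delta$ are~$O(m)$.

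\paragraph{Correctness.}
An \emph{arrangement} is a bijection $\pi$ from the items to $\{1,\ldots,M\}$. If the items form a complete dag in the order~$\pi$, then item $v$ still lacks
\[
\ell_\pi(v):=a_v-(\pi(v)-1)\qquad\text{and}\qquad r_\pi(v):=b_v-(M-\pi(v))
\]
ingoing and outgoing arcs, respectively. We say that $\pi$ \emph{fits} if the numbers $\ell_\pi(v)$ form the multiset $X$ and the numbers $r_\pi(v)$ form the multiset~$Y$. We call $\pi$ \emph{regular} if every switch $g_j$ occupies the positions $2j-1$ and~$2j$.

\begin{observation}\label{obs:fit}
A perfect matching exists if and only if some regular arrangement fits.
\end{observation}
\begin{proof}
Let $\pi$ be regular. Set $o(v)=0$ if $v$ is the earlier item of its switch, and $o(v)=1$ otherwise. Then
\[
\ell_\pi(v)=2\lambda(v)-o(v)\qquad\text{and}\qquad r_\pi(v)=2\rho(v)+o(v).
\]
Call a switch $g$ \emph{on} if $o(g^1)=1$. The states of the switches can be chosen independently.

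Each number $3i+h$ is the $\lambda$-value of exactly two items, namely $g^1$ and $\hat g^0$ for two cyclically consecutive switches $g,\hat g$ of~$T_i$. Their $o$-values differ if and only if $g$ and $\hat g$ have the same state. So the numbers $\ell_\pi(v)$ form $X$ if and only if the three switches of every triple have the same state.

For an element $u$, and $s,t$ as above, the items with $\rho$-value $s$ and $t$ are the items $g^0$ and $g^1$, respectively, of the $n_u$ switches $g$ belonging to~$u$. So the numbers $r_\pi(v)$ form $Y$ if and only if exactly one switch of every element is on. Together, the two conditions say that the switches that are on describe a perfect matching.
\end{proof}

\begin{observation}\label{obs:min}
The function $F(\pi):=\sum_v\bigl(\ell_\pi(v)^2+r_\pi(v)^2\bigr)$ attains its minimum exactly at the regular arrangements.
\end{observation}
\begin{proof}
Expanding the squares shows that $F(\pi)-2\sum_v\pi(v)(b_v-a_v)$ does not depend on~$\pi$. By the rearrangement inequality, $\pi$ minimizes $F$ if and only if it lists the items by nonincreasing $b_v-a_v$.
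\end{proof}

If a perfect matching exists, then the two observations imply
\begin{equation}\label{eq:test}
\sum_v a_v=\binom M2+\sum_{x\in X}x\qquad\text{and}\qquad \min_\pi F(\pi)=\sum_{x\in X}x^2+\sum_{y\in Y}y^2 .
\end{equation}
The reduction tests these equations in polynomial time and outputs a fixed no-instance if one of them fails. So we may assume~\eqref{eq:test}.

\begin{lemma}\label{lem:forward}
If there is a perfect matching, then $\DS$ is a yes-instance.
\end{lemma}
\begin{proof}
Take an arrangement $\pi$ that fits, and join the items to a complete dag in this order. Give each item $v$ arcs from the first $\ell_\pi(v)$ sources and arcs to the first $r_\pi(v)$ sinks. The $k$-th source then has outdegree $X_k$, and the $k$-th sink has indegree~$Y_k$.
\end{proof}

\begin{lemma}\label{lem:backward}
If $\DS$ is a yes-instance, then there is a perfect matching.
\end{lemma}
\begin{proof}
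Fix a dag with degree sequence~$\DS$. At most $\binom M2$ arcs join two items, and the sources have total outdegree $\sum_{x\in X}x$. By the first equation in~\eqref{eq:test}, the items form a complete dag and all arcs from sources end in items. Let $\pi$ be the topological order of the items. Then item $v$ is adjacent to exactly $\ell_\pi(v)$ sources and $r_\pi(v)$ sinks.

Let $K_v$ be the set of indices of the sources adjacent to~$v$. We have $\ell_\pi(v)^2\le\sum_{k\in K_v}(2k-1)$, with equality only if $K_v=\{1,\ldots,\ell_\pi(v)\}$. Summing over the items gives
\[
\sum_v\ell_\pi(v)^2\le\sum_k(2k-1)X_k=\sum_{x\in X}x^2 .
\]
If equality holds, then exactly $X_k$ items satisfy $\ell_\pi(v)\ge k$ for every $k\geq 1$, so the numbers $\ell_\pi(v)$ form~$X$. All arcs into sinks start in items, so the same argument applies to $r_\pi$ and~$Y$. By the second equation in~\eqref{eq:test}, $\pi$ minimizes $F$ and both inequalities are tight. Hence $\pi$ is regular and fits, and Observation~\ref{obs:fit} applies.
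\end{proof}

Since $n$ and $\Delta$ are linear in~$m$, Lemmas~\ref{lem:forward} and~\ref{lem:backward} prove the following.

\begin{theorem}\label{thm:lower}
Unless the ETH fails, \DAGR{} can be solved neither in $2^{o(n)}$ time nor in $2^{o(\Delta)}n^{O(1)}$ time.
\end{theorem}

\section{A Single-Exponential Algorithm}\label{sec:alg}

We first delete all elements $\binom00$, and accept if nothing remains. We reject if $\Delta\ge n$ or if the sums of the indegrees and of the outdegrees differ. So from now on every ordering of $\DS$ has value zero. We set
\[
\kappa:=\Delta\cdot\min\{\Delta,\log(2+n/\Delta)\}.
\]
A word is \emph{high} if one of its prefixes has value at least~$\Delta^2$, and \emph{low} otherwise.

\paragraph{Algorithm Outline.}
Elements of equal indegree may be assumed to appear by nonincreasing outdegree. A prefix of an ordering is then described by $\Delta+1$ counters and a potential, and there are only $2^{O(\Delta)}$ relevant potentials. It remains to keep the counters below $2^{O(\Delta)}$. For high orderings, it suffices to search for a short beginning and a short end (Section~\ref{sec:high}). If all realizing orderings are low, then one of them consists of a short word and repetitions of $O(\Delta)$ loops, and these loops use at most $\Delta+1$ types (Section~\ref{sec:low}).

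\subsection{Potentials and Sorted Orderings}

\begin{definition}
A \emph{potential} $p$ is a finite multiset of numbers from $\{1,\ldots,\Delta\}$, called its \emph{parts}. Its \emph{value} $\w(p)$ is the sum of the parts. For a type $s=\binom ab$, the potential $p\cdot s$ is defined if $p$ has at least $a$ parts. It is obtained by decreasing the $a$ largest parts by one, adding a part~$b$, and dropping zeros. For a word $\phi$, we obtain $p\cdot\phi$ by applying its types from left to right.
\end{definition}

The parts are the outdegrees not yet used by a prefix; the potential vectors of~\cite{HN11} are the conjugate partitions. Note that $\w(p\cdot\phi)=\w(p)+\w(\phi)$. For $k\ge1$ let
\[
f_p(k):=\sum_{r\in p}\min\{r,k\}.
\]
Then $f_p(1)$ is the number of parts, and $f_p(k)=\w(p)$ for $k\ge\Delta$. We write $p\succeq q$ if $f_p(k)\ge f_q(k)$ for all~$k$. The next lemma is a version of the greedy rule from~\cite{BM12,HN11}.

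\begin{lemma}\label{lem:greedy}
\begin{enumerate}
\item[(i)] If $s=\binom ab$ and $p\cdot s$ is defined, then
\begin{equation}\label{eq:rec}
f_{p\cdot s}(k)=\min\{f_p(k),\,f_p(k+1)-a\}+\min\{b,k\}.
\end{equation}
\item[(ii)] If $p\succeq q$ and $q\cdot\phi$ is defined, then $p\cdot\phi$ is defined and $p\cdot\phi\succeq q\cdot\phi$.
\item[(iii)] A word $\phi$ is a head if and only if $\emptyset\cdot\phi$ is defined.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose any $a$ parts of $p$ and decrease them by one. The new sum of the terms $\min\{r,k\}$ is at most $f_p(k)$. It is also at most $f_p(k+1)-a$, because $\min\{r-1,k\}=\min\{r,k+1\}-1$. Suppose that we chose the largest parts. If they all exceed~$k$, then the first bound is attained. Otherwise all other parts are at most~$k$, and the second bound is attained. This proves~(i). Part~(ii) follows because \eqref{eq:rec} and the condition $f_p(1)\ge a$ are monotone in~$f_p$.

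If $\emptyset\cdot\phi$ is defined, then we obtain the required graph by joining each position to the positions whose parts it decreases. Conversely, take a graph showing that $\phi$ is a head, and let $q_i$ be the multiset of the positive outdegrees left unused by its first $i$ positions. Each $q_i$ arises from $q_{i-1}$ by some choice of parts, and we have just seen that choosing the largest parts is best with respect to~$\succeq$. By induction and~(ii), $\emptyset\cdot\phi[1,i]$ is defined and $\emptyset\cdot\phi[1,i]\succeq q_i$.
\end{proof}

We call $\emptyset\cdot\phi[1,i]$ the potential of the head $\phi$ at position~$i$, for $0\le i\le|\phi|$, and say that $\phi$ \emph{visits} it. An integer $w\geq 1$ has fewer than $e^{\pi\sqrt{2w/3}}$ partitions~\cite[Theorem~14.5]{Apo76}. Hence we can fix an integer
\[
N=2^{O(\Delta)}\qquad\text{with}\qquad N\ge\max\{16,(\Delta+1)^3\}
\]
such that there are at most $N$ potentials of value less than $\Delta^2+\Delta$.

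A word is \emph{sorted} if its elements of equal indegree appear by nonincreasing outdegree. Its \emph{area} is the sum of the values of its prefixes. The second part of the following lemma is a special case of an exchange argument from~\cite{BM11}.

\begin{lemma}\label{lem:exchange}
\begin{enumerate}
\item[(i)] If $x\opp y$, then replacing an occurrence of $y$ by $x$ turns a head into a head.
\item[(ii)] If a realizing word contains $\binom ab$ before $\binom a{b'}$ with $b<b'$, then swapping them yields a realizing word. No prefix value decreases, and the area increases.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), delete the surplus ingoing arcs at that position. For (ii), let $i<j$ be the two positions. At least $b'-b$ out-neighbors of $j$ are not out-neighbors of~$i$. Let $b'-b$ of the corresponding arcs start in $i$ instead of~$j$. The prefixes of lengths $i,\ldots,j-1$ gain $b'-b$ in value, and the other prefix values do not change.
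\end{proof}

Let $L_a$ be the list of the elements of $\DS$ with indegree~$a$, by nonincreasing outdegree. The sorted orderings of $\DS$ are the interleavings of $L_0,\ldots,L_\Delta$. The next lemma searches through such interleavings. Call a head \emph{bounded} if all its prefixes have value less than $\Delta^2+\Delta$.

\begin{lemma}\label{lem:search}
Suppose that we are given $\Delta+1$ lists of total length at most~$n$, a number $\beta=2^{O(\Delta)}$, and a set $Q$ of $O(\Delta)$ potentials. Consider the bounded heads that interleave initial segments of the lists, each of length at most~$\beta$. The \emph{record} of such a head consists of the lengths of the segments, its final potential, and the set of members of $Q$ that it visits. All records can be computed in $2^{O(\kappa)}$ time, each with a corresponding head.
\end{lemma}
\begin{proof}
The number of choices for the lengths is at most $(\beta+1)^{\Delta+1}$. By the inequality of arithmetic and geometric means, it is also at most $(1+n/(\Delta+1))^{\Delta+1}$. So there are $2^{O(\kappa)}\cdot N\cdot2^{|Q|}=2^{O(\kappa)}$ records. By Lemma~\ref{lem:greedy}(iii), a record determines from which lists the head can be extended and what the new records are. We run a breadth-first search from the record of the empty word.
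\end{proof}

\subsection{Sequences with a High Ordering}\label{sec:high}

The pattern $IGBE$ in the next lemma is due to Hartung and Nichterlein~\cite{HN11}.

\begin{lemma}\label{lem:glue}
Let $I$ be a head with $\w(I)\ge\Delta^2$, and let $E$ be a tail with $\w(E)\le-\Delta^2$. Suppose that their elements together form a submultiset of~$\DS$. Let $G$ list the remaining good elements and $B$ the remaining bad elements of~$\DS$. Then $IGBE$ is a high realizing ordering of~$\DS$.
\end{lemma}
\begin{proof}
Along $G$ the prefix value does not decrease, and along $B$ it decreases to $w:=-\w(E)\ge\Delta^2$. So it stays at least $\Delta^2$ throughout. A potential of such a value has at least $\Delta$ parts and can be followed by any type. Thus $IGB$ is a head.

The unused outdegrees $r$ of $IGB$ and the missing indegrees of $E$ are at most~$\Delta$, and both sum to~$w$. By the Gale--Ryser theorem~\cite{Gal57,Rys57}, a simple bipartite graph with these degrees exists if, for every~$k$, the $k$ largest missing indegrees sum to at most $\sum_r\min\{r,k\}$. For $k\ge\Delta$ the latter sum is~$w$. For $k<\Delta$ it is at least $wk/\Delta\ge k\Delta$. So the graph exists, and we direct its edges from $IGB$ to~$E$.
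\end{proof}

\begin{proposition}\label{prop:short}
If $\DS$ has a high realizing ordering, then it has a sorted realizing ordering $I\psi E$ in which $I$ and $E^*$ are bounded heads of length less than $N$ and of value at least~$\Delta^2$.
\end{proposition}
\begin{proof}
In a high realizing ordering, take the shortest prefix $I_0$ of value at least $\Delta^2$ and the shortest suffix $E_0$ of value at most $-\Delta^2$. They do not overlap, and $I_0$ and $E_0^*$ are bounded heads. As long as one of these heads visits a potential twice, delete the subword between the two visits. The final potentials do not change, and we end with lengths less than~$N$.

Complete the shortened words to a realizing ordering by Lemma~\ref{lem:glue}, and sort it by repeated use of Lemma~\ref{lem:exchange}(ii). Since prefix values do not decrease, the result has a prefix of value at least $\Delta^2$ and a disjoint suffix of value at most $-\Delta^2$, both shorter than~$N$. Let $I$ and $E$ be the shortest such prefix and suffix.
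\end{proof}

\begin{theorem}\label{thm:high}
If $\DS$ has a high realizing ordering, then a realizing ordering can be found in $2^{O(\kappa)}+O(n)$ time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:search} with $\beta=N$ and $Q=\emptyset$, once to $L_0,\ldots,L_\Delta$ and once to $L_0^*,\ldots,L_\Delta^*$. Look for one record from each search such that both potentials have value at least $\Delta^2$ and, for every~$a$, the two segment lengths sum to at most~$|L_a|$. Such a pair exists by Proposition~\ref{prop:short}. Any such pair yields a realizing ordering by Lemma~\ref{lem:glue}.
\end{proof}

\subsection{Sequences with Only Low Orderings}\label{sec:low}

We first show that two comparable types cannot both be repeated often unless there is a high realizing ordering. A \emph{pump} of a realizing word $P$ is a pair $(t,C)$ with $0\le t\le|P|$ and $1\le|C|\le N$ such that $P[1,t]\,C^m\,P[t+1,|P|]$ is realizing for all $m\in\N$. In particular, $\w(C)=0$. Mirroring turns pumps of $P$ into pumps of~$P^*$.

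\begin{proposition}\label{prop:antichain}
Let $P$ be a realizing word, fix a set of pumps of~$P$, and let $H$ be the set of types occurring in these pumps. Suppose that $\DS$ contains the elements of $P$ and, in addition, at least $N^3$ elements of every type in~$H$. If $H$ contains distinct types $x\opp y$, then $\DS$ has a high realizing ordering.
\end{proposition}
\begin{proof}
We say that a position $t$ \emph{rises} if there is a word $U$ over $H$ with $|U|\le2N^2$ such that $P[1,t]\,U$ is a head of value at least~$\Delta^2$. It \emph{falls} if there is such a word $U$ for which $U\,P[t+1,|P|]$ is a tail of value at most $-\Delta^2$. As $4N^2\le N^3$, by Lemma~\ref{lem:glue} it suffices to find a position that both rises and falls.

Let $(t_x,C_x)$ and $(t_y,C_y)$ be pumps from our set that contain $x$ and~$y$, respectively. Mirroring exchanges rising and falling, and it exchanges the roles of $x$ and~$y$.

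\medskip\noindent\emph{Step 1: $t_y$ rises and $t_x$ falls.}
Obtain $C'$ from $C_y$ by replacing one occurrence of $y$ by~$x$. Then $\w(C')\ge1$. By Lemma~\ref{lem:exchange}(i),
\begin{equation}\label{eq:up}
P[1,t_y]\,C_y^{\,m}\,(C')^{\Delta^2}\quad\text{is a head for every }m\in\N.
\end{equation}
Taking $m=0$ shows that $t_y$ rises. By mirroring, $t_x$ falls.

\medskip\noindent\emph{Step 2: Repeating a type of minimum indegree.}
Let $z=\binom ab$ have minimum indegree in~$H$. We claim that
\begin{equation}\label{eq:ladder}
\text{if }b\ge a,\text{ then }P[1,t_x]\,z^m\text{ is a head for every }m\in\N.
\end{equation}
Take a graph showing that $P[1,t_x]\,C_x^{\,a}$ is a head. For $1\le i\le a$, position $t_x+i$ has indegree at least~$a$, so it has at least $a-i+1$ in-neighbors among the first $t_x$ positions. Now replace everything after position $t_x$ by~$z^m$. The $i$-th copy of $z$ receives arcs from the $\min\{i-1,a\}$ copies immediately before it. If $i\le a$, it also receives arcs from $a-i+1$ of the in-neighbors just mentioned. Every copy has indegree $a$ and outdegree at most $a\le b$, and no outdegree in $P[1,t_x]$ has grown. This proves~\eqref{eq:ladder}.

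If $b>a$, then \eqref{eq:ladder} with $m=\Delta^2$ shows that $t_x$ rises, and we are done. Similarly, let $\binom{a'}{b'}$ have minimum outdegree in~$H$. If $a'>b'$, then by mirroring $t_y$ falls, and we are done. In the remaining case
\[
a\le a'\le b'\le b\le a .
\]
So $z=\binom aa$, and all indegrees and outdegrees in $H$ are at least~$a$. Moreover, $a\ge1$ because $\binom00\notin\DS$.

\medskip\noindent\emph{Step 3: The remaining case.}
This case is invariant under mirroring, so we may assume that
\[
w:=\w(P[1,t_x])\ge\w(P[1,t_y]).
\]
We show that $t_x$ rises. This is trivial if $w\ge\Delta^2$, so let $w<\Delta^2$. Define
\[
p_m:=\emptyset\cdot P[1,t_x]\,z^m,\qquad q:=\emptyset\cdot P[1,t_y]\,C_y^{\,a},\qquad \tau(k):=\sum_{r=1}^a\max\{r-k,0\}.
\]
The potentials $p_m$ are defined by~\eqref{eq:ladder} and have value~$w$. We claim that $p_{\Delta^3}\succeq q$.

The last $a$ elements of $P[1,t_y]\,C_y^{\,a}$ have outdegree at least~$a$, and each step decreases a part by at most one. So they contribute to $q$ parts of size at least $1,2,\ldots,a$. Therefore
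\[
f_q(k)=\w(q)-\sum_{r\in q}\max\{r-k,0\}\le w-\tau(k).
\]
It thus suffices to show that $e_m(k):=w-\tau(k)-f_{p_m}(k)$ is at most zero for $m=\Delta^3$ and all $k\geq 1$. From \eqref{eq:rec} and $\tau(k)-\tau(k+1)=a-\min\{a,k\}$ we get
\[
e_{m+1}(k)=\max\{e_m(k)-\min\{a,k\},\ e_m(k+1)\}\le\max\{e_m(k)-1,\ e_m(k+1)\}.
\]
Furthermore, $e_m(k)<\Delta^2$ always holds, and $e_m(k)=0$ for $k\ge\Delta$. Hence, if $e_m(k+1)\le0$ for all $m\ge m_0$, then $e_m(k)\le0$ for all $m\ge m_0+\Delta^2$. Downward induction on $k$ proves the claim.

By \eqref{eq:up}, $q\cdot(C')^{\Delta^2}$ is defined. By the claim and Lemma~\ref{lem:greedy}, the word
\[
P[1,t_x]\,z^{\Delta^3}(C')^{\Delta^2}
\]
is a head. Its value is at least $\Delta^2$, and $\Delta^3+\Delta^2N\le2N^2$. So $t_x$ rises.
\end{proof}

A \emph{loop} at a potential $q$ is a word $C$ with $1\le|C|\le N$ and $q\cdot C=q$ such that all potentials $q\cdot C[1,i]$ have value less than~$\Delta^2$. We regard $q$ as part of the loop. Inserting the loop into a realizing word, at a position with potential~$q$, gives a realizing word and keeps the potentials at all old positions. The area grows by $\sum_{i=1}^{|C|}\w(q\cdot C[1,i])$, which depends only on the loop.

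We now derive a normal form. Its proof maximizes the area, which lets us reduce the number of loops without losing sortedness.

\begin{proposition}\label{prop:normal}
Suppose that $\DS$ has a realizing ordering, but no high one. Then there are a low sorted realizing word $P'$ with $|P'|\le N^7$ and at most $2\Delta+2$ loops at potentials visited by $P'$ such that
\begin{enumerate}
\item[(i)] $\DS$ consists of the elements of $P'$ and of some number of copies of each loop, and
\item[(ii)] the types occurring in the loops have pairwise distinct indegrees.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\phi$ be a realizing ordering of maximum area. It is low. We first shorten it as in~\cite[Lemma~4.2]{To10}. Suppose that the current word has length at least~$N^2$. At most $N-1$ of the positions $1,\ldots,N^2$ are first visits to a potential. So some $N$ consecutive positions $i+1,\ldots,i+N$ contain no first visit. Two of the potentials at the positions $i,\ldots,i+N$ coincide, and we delete the loop between them. This does not change the set of visited potentials. We end with a low realizing word $P$ with $|P|<N^2$ that visits the potentials of all deleted loops.

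Let $\mathcal L$ be the finite set of all loops at potentials visited by~$P$. For $\xi\in\N^{\mathcal L}$, obtain $P_\xi$ by inserting $\xi_C$ copies of each loop $C$ at the first visit of $P$ to its potential. The word $P_\xi$ is realizing. Its area and its number of elements of each type are affine functions of~$\xi$. Call $\xi$ \emph{feasible} if $P_\xi$ is an ordering of~$\DS$. There are finitely many feasible vectors, and the deleted loops give one whose word has the same area as~$\phi$.

Among the feasible vectors of maximum area, let $\xi$ be the lexicographically largest. Then $P_\xi$ has maximum area among all realizing orderings of~$\DS$, so it is sorted by Lemma~\ref{lem:exchange}(ii).

Next we count in the manner of~\cite{ES06}. Let $t\ge2$, and consider $k\ge1$ loops with $\xi_C\ge t-1$ that together contain at most $d$ distinct types. We claim that
\begin{equation}\label{eq:count}
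t^k\le(ktN)^d .
\end{equation}
There are $t^k$ ways to take between $0$ and $t-1$ copies of each of these loops. Each way uses fewer than $ktN$ elements of each type. If \eqref{eq:count} fails, then two different ways $\eta,\eta'$ use the same multiset of elements. So both vectors $\xi\pm(\eta-\eta')$ are feasible. One of them has a larger area than~$\xi$, or it has the same area and is lexicographically larger. This contradiction proves~\eqref{eq:count}.

There are at most $(\Delta+1)^2\le N$ types. If $\xi$ had $N^2$ nonzero entries, then \eqref{eq:count} with $t=2$, $k=N^2$, and $d=N$ would give $2^N\le2N^3$. This is false for $N\ge16$. So $\xi$ has fewer than $N^2$ nonzero entries.

Call a loop \emph{heavy} if $\xi_C\ge N^3$, and let $H$ be the set of types in heavy loops. The heavy loops yield pumps of~$P$, and $\DS$ has no high realizing ordering. By Proposition~\ref{prop:antichain}, no two types in $H$ are comparable in the opposed order. In particular, they have distinct indegrees, and $|H|\le\Delta+1$. If there were $2\Delta+3$ heavy loops, then \eqref{eq:count} with $t=N^3$, $k=2\Delta+3\le N$, and $d=\Delta+1$ would give $N^{6\Delta+9}\le N^{5\Delta+5}$. So there are at most $2\Delta+2$ heavy loops.

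Obtain $P'$ from $P_\xi$ by omitting all inserted copies of the heavy loops. It is a low realizing word that visits all potentials of~$P$. It is sorted because it is a subsequence of~$P_\xi$. Finally, $|P'|\le N^2+N^2\cdot N^3\cdot N\le N^7$.
\end{proof}

It remains to find the multiplicities of the heavy loops. We cannot afford to enumerate the loops themselves, so we process the multiplicities bit by bit, following the halving idea of~\cite{JR19}.

\begin{lemma}\label{lem:halving}
Let $d,k=O(\Delta)$, $V\subseteq\{0,\ldots,N\}^d$, and $h\in\{0,\ldots,n\}^d$. In $2^{O(\Delta^2)}\log n$ time one can either write $h$ as a nonnegative integer combination of vectors from~$V$, or conclude that there is no such combination using at most $k$ distinct vectors.
\end{lemma}
\begin{proof}
Let $W\subseteq\{0,\ldots,kN\}^d$ be the set of all sums of at most $k$ vectors from~$V$, including the empty sum. We compute it by adding one vector at a time, which takes $2^{O(\Delta^2)}$ time. Let $J=\lfloor\log n\rfloor$. Suppose that $h$ is a combination of at most $k$ distinct vectors. The coefficients of the nonzero vectors are at most~$n$, and writing them in binary gives
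\begin{equation}\label{eq:binary}
h=\sum_{j=0}^J2^jw_j\qquad\text{with }w_0,\ldots,w_J\in W .
\end{equation}
Conversely, every representation \eqref{eq:binary} yields a nonnegative integer combination of vectors from~$V$.

Set $R_0:=\{h\}$ and $R_{j+1}:=\{(g-w)/2: g\in R_j,\ w\in W\}\cap\N^d$. A representation \eqref{eq:binary} exists if and only if $0\in R_{J+1}$, and it can be traced back. By induction, every $g\in R_j$ satisfies $h/2^j-kN\le g\le h/2^j$ in each coordinate. Thus $|R_j|\le(kN+1)^d=2^{O(\Delta^2)}$, which gives the time bound.
\end{proof}

\begin{theorem}\label{thm:low}
If $\DS$ has a realizing ordering, but no high one, then a realizing ordering can be found in $2^{O(\kappa)}+O(n)$ time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:exchange}(ii), $\DS$ has a sorted realizing ordering, which is low by assumption. If $n\le2^\Delta$, then we find one by Lemma~\ref{lem:search} with $\beta=n$ and $Q=\emptyset$.

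Now let $n>2^\Delta$, so that $\kappa=\Theta(\Delta^2)$. We count the elements of each type once and then try all choices of
\begin{itemize}
\item a set $H$ of types with pairwise distinct indegrees,
\item a set $Q$ of at most $2\Delta+2$ potentials of value less than~$\Delta^2$, and
\item a submultiset $\DS'$ of $\DS$ of size at most $N^7$ that contains all elements whose type is not in~$H$.
\end{itemize}
Given $H$, the multiset $\DS'$ is determined by $|H|\le\Delta+1$ numbers of size at most~$N^7$. So there are $2^{O(\Delta^2)}$ choices in total. For each of them we run two tests.

First, we use Lemma~\ref{lem:search} with $\beta=N^7$ to look for a bounded sorted realizing ordering of $\DS'$ that visits all potentials in~$Q$.

Second, let $V\subseteq\{0,\ldots,N\}^H$ consist of the vectors of type counts of all loops over $H$ at potentials in~$Q$. We compute $V$, with one loop for each vector, by a breadth-first search from each $q\in Q$. Its nodes are the pairs of a count vector of sum at most $N$ and a potential of value less than~$\Delta^2$, so there are $2^{O(\Delta^2)}$ of them. We then apply Lemma~\ref{lem:halving} with $k=2\Delta+2$ to $V$ and the count vector of $\DS\setminus\DS'$.

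If both tests succeed, then inserting the loops into the ordering of $\DS'$ gives a realizing ordering of~$\DS$. By Proposition~\ref{prop:normal}, both tests succeed for some choice. The total time is $K\log n+O(n)$ with $K=2^{O(\Delta^2)}$, and $K\log n\le K^2+\log^2n$.
\end{proof}

The procedures of Theorems~\ref{thm:high} and~\ref{thm:low} meet their time bounds on every input, and everything they output is a realizing ordering. We run both and reject if neither finds one. Given a realizing ordering, the greedy rule of Lemma~\ref{lem:greedy} builds the dag in $O(\Delta n)$ time if we keep the vertices in buckets by unused outdegree. This proves our main result.

\begin{theorem}\label{thm:main}
\DAGR{} can be solved in
\[
2^{O(\Delta\cdot\min\{\Delta,\ \log(2+n/\Delta)\})}+O(n)
\]
time, and in particular in $2^{O(\Delta^2)}+O(n)$ time. For yes-instances, a realizing dag can be constructed in $O(\Delta n)$ additional time.
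\end{theorem}

Since $\Delta\log(2+n/\Delta)\le\Delta+n\le2n$, the running time is also $2^{O(n)}$, which matches Theorem~\ref{thm:lower}. We also obtain a polynomial compression.

\begin{corollary}
Every instance of \DAGR{} can be transformed in polynomial time into an equivalent instance that takes $O(\Delta^4)$ bits when the multiplicities of the types are written in binary.
\end{corollary}
\begin{proof}
If $n\ge2^{\Delta^2}$, then Theorem~\ref{thm:main} solves the instance in polynomial time, and we output a trivial instance. Otherwise each of the $(\Delta+1)^2$ multiplicities has at most $\Delta^2$ bits.
\end{proof}

\section{Conclusion and Open Questions}

We have reduced the dependence of \DAGR{} on the maximum degree to $2^{O(\Delta^2)}$. This answers the question of Hartung and Nichterlein on single-exponential time in the sense of an exponent polynomial in~$\Delta$. Under the ETH, the complexity in terms of the number of vertices is $2^{\Theta(n)}$.

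We do not know whether $2^{O(\Delta)}n^{O(1)}$ time is possible. Our bounds on the exponent differ by more than a logarithmic factor only when $n$ is superpolynomial in~$\Delta$. Furthermore, our compression changes the encoding of the input, so the existence of a polynomial kernel in the strict sense remains open. So does the complexity with respect to the number of types alone, which was also asked for in~\cite{HN11}.

\end{document}
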